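\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bY}{\mathbf Y}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Sharp Sample Complexity of Learning a High-Dimensional Gaussian Mixture Above Channel Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The data are $n$ draws from a uniform mixture of $k$ standard Gaussian laws in $\R^d$, whose centres are independent and uniform on a sphere of radius $a$. Both $k$ and $d$ tend to infinity. Romanov, Bendory and Ordentlich showed that the centres are as easy to learn as from labelled data when the rate $(\log k)/d$ is below the capacity of the Gaussian channel. They left the sample complexity above capacity undetermined.

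We determine it, up to a factor $k^{o(1)}$, in both of their regimes. If $\log k\ll d$ and $a^2\sim\alpha\log k$, it equals $dk^{\gamma(\alpha)}$, where $\gamma(\alpha)$ is $2-\alpha$, $(2+\alpha)^2/(8\alpha)$ or $1$, with transitions at $\alpha=2/3$ and $\alpha=2$. If $\log k$ is proportional to $d$, the exponent is given by a one-dimensional variational formula, and a further phase appears in which the centres interfere with each other. Above the critical sample size a scan finds every centre. Below it, no estimator is asymptotically better than one that ignores the data.

The same method shows that the sample complexity of high-dimensional multi-reference alignment is $d^{\gamma(\alpha)+o(1)}$ for every $\alpha>0$.
\end{abstract}

\medskip
\noindent{\bf Keywords:} channel capacity, Gaussian mixtures, multi-reference alignment, sample complexity, scan statistic, spherical harmonics.

\section{Introduction}

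The observations are $n$ vectors $\bY=(Y_1,\dots,Y_n)$ of $\R^d$,
\begin{equation}\label{model}
Y_i=aU_{z_i}+\xi_i,\qquad i=1,\dots,n.
\end{equation}
The centres $\bU=(U_1,\dots,U_k)$ are drawn from the uniform law $\mu$ on the unit sphere $\Sp$ of $\R^d$. The labels $z_i$ are uniform on $\{1,\dots,k\}$, the $\xi_i$ are standard Gaussian, and all these variables are independent. The numbers $a$ and $k$ are known. We ask how large $n$ must be for the centres to be estimated.

\medskip

Without separation of the centres, the required sample size can be exponential in $k$ \cite{MV}; see \cite{WY} for optimal rates in dimension one. Regev and Vijayaraghavan \cite{RV} identified $\sqrt{\log k}$ as the critical order of separation. A large multiple of it allows polynomially many samples, whereas at separation $o(\sqrt{\log k})$ super-polynomially many are needed, even for random centres in dimension $O(\log k)$. For well separated centres, nearly optimal sample sizes are obtained in \cite{KC} and efficient algorithms in \cite{LL}. Statistical and computational limits for the related problem of recovering the labels are studied in \cite{EGV,CV}.

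The closest work is that of Romanov, Bendory and Ordentlich \cite{RBO22}, who study model \eqref{model}; their noise level is $\sigma^2=d/a^2$. They view the centres as a random code of rate $(\log k)/d$ for a Gaussian channel of capacity $\frac12\log(1+a^2/d)$. Below capacity, they prove that the sample complexity has the order $dk/a^2$ of the labelled problem. Above capacity, they prove that its ratio to $dk/a^2$ diverges. The speed they guarantee is at most logarithmic in $k$, and there is no matching upper bound. To our knowledge the true order has remained open. We show that the ratio is a power of $k$, and we compute that power.

\medskip

We use the loss of \cite{RBO22}. An estimator is a nonempty set $\hat U=\hat U(\bY)$ of at most $k$ points of $\R^d$, and the optimal risk is
\[
r_n=\inf_{\hat U}\ \E\,\frac1k\sum_{j=1}^k \mathrm{dist}(U_j,\hat U)^2 .
\]
The sample complexity $n^*(\varepsilon)$ is the least $n$ with $r_n\le\varepsilon$.

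Our approach comes from the work of Butucea, Ingster and Suslina \cite{BIS} on selecting a submatrix of a Gaussian matrix. They scan all candidates and split the analysis according to the overlap between candidate and truth. Weak overlaps are controlled against the entropy of the candidates, and large overlaps by a local argument. Here a candidate is a single direction $x\in\Sp$, and we split the $k$ centres according to their overlap $\ip{x}{U_j}$ with it. The new difficulty is that the many centres of weak overlap can together mask the one centre of large overlap. Most of the work lies in designing scan statistics that suppress this interference at the least possible variance.

\medskip

Section~\ref{main} states the results, including the one for multi-reference alignment. Section~\ref{upper} analyses the scan. Section~\ref{lower} proves the lower bounds, using two ways of bounding the mutual information.

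Several questions remain. We do not identify the factor $k^{o(1)}$, which contains the dependence on $\varepsilon$. The scan is exhaustive, and we make no claim about efficient algorithms. Unequal weights and other laws for the centres are not considered.

\section{Main Results}\label{main}

Let $k,d\to\infty$ in one of the two regimes
\begin{align}
\text{zero rate:}&\qquad (\log k)/d\to R=0,&& a^2/\log k\to\alpha\in(0,\infty);\label{zero}\\
\text{positive rate:}&\qquad (\log k)/d\to R\in(0,\infty),&& a^2/d\to s\in(0,\infty).\label{pos}
\end{align}
The exponent at zero rate is
\begin{equation}\label{gamma}
\gamma(\alpha)=1+\max_{0\le\lambda\le1}\Big\{\lambda-\frac{\alpha\lambda(1+\lambda)}2\Big\}
=\begin{cases}
2-\alpha,&\alpha\le 2/3,\\
(2+\alpha)^2/(8\alpha),&2/3\le\alpha\le2,\\
1,&\alpha\ge2.
\end{cases}
\end{equation}
At positive rate we need the functions
\begin{gather*}
K(t)=-\tfrac12\log(1-t^2),\qquad \Lambda(\theta)=\max_{0\le t<1}\{\theta t-K(t)\},\qquad \Delta(\theta)=\Lambda(2\theta)-2\Lambda(\theta),\\
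g(\beta)=(1+\beta)\log(1+\beta)-\beta\log\beta,\qquad J(\theta,\beta)=2\int_0^\beta\arsinh\frac{y+1/2}{\theta}\,dy .
\end{gather*}
The maximum defining $\Lambda$ is attained at $t=\Lambda'(\theta)$, the solution of $t/(1-t^2)=\theta$. For $\theta>0$, let $\beta_\theta>0$ solve $(1+2\beta)\sqrt{\beta(1+\beta)}=\theta$, and put
\[
R_0(\theta)=\theta\Lambda'(\theta)-\Lambda(\theta),\qquad R_1(\theta)=\theta\Lambda'(2\theta)-\Lambda(\theta),\qquad R_2(\theta)=g(\beta_\theta).
\]
Define
\begin{align*}
A(\theta)&=\frac12\Big(\frac{\theta^2}s+s-1-\log\frac{\theta^2}s\Big)-\Lambda(\theta),\\
B(\theta,R)&=\begin{cases}
0,&R\le R_0(\theta),\\
K\big((R+\Lambda(\theta))/\theta\big)-R,&R_0(\theta)\le R\le R_1(\theta),\\
R-\Delta(\theta),&R_1(\theta)\le R\le R_2(\theta),\\
J(\theta,g^{-1}(R)),&R\ge R_2(\theta).
\end{cases}
\end{align*}
We check in Section~\ref{facts} that $R_0<R_1<R_2$ and that $B$ is continuous. The term $A$ is the cost of waiting for observations with $a|Y_i|\approx\theta d$. The term $B$ is the cost of learning from their directions. The critical sample size is
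\begin{equation}\label{crit}
n^\circ=\begin{cases} d\,k^{\gamma(\alpha)}&\text{under \eqref{zero}},\\ k\,e^{d\CE(s,R)}&\text{under \eqref{pos}},\end{cases}
\qquad\text{where}\quad \CE(s,R)=\inf_{\theta>0}\{A(\theta)+B(\theta,R)\}.
\end{equation}

\begin{theorem}\label{ub}{\bf Upper bounds.}
Assume \eqref{zero} or \eqref{pos}, and fix $\zeta,\delta>0$. If $n\ge n^\circ k^{\zeta}$, there is a scan selector which, with probability tending to $1$, returns exactly $k$ points that can be numbered so that
\[
\max_{j\le k}|\hat U_j-U_j|\le\delta .
\]
Moreover $r_n\to0$.
\end{theorem}

The proof occupies Section~\ref{upper}.

The risk $e^{-2R}+o(1)$ can be attained without data. Indeed, the largest overlap of $U_j$ with $k$ fresh uniform points tends to $\sqrt{1-e^{-2R}}$, and it suffices to multiply these points by that number. Below $n^\circ$ one cannot do better.

\begin{theorem}\label{lb}{\bf Lower bounds.}
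Assume \eqref{zero} or \eqref{pos}, and fix $\zeta>0$. If $n\le n^\circ k^{-\zeta}$, then $\liminf r_n\ge e^{-2R}$.
\end{theorem}

This is proved in Section~\ref{lower}. Together, the two theorems give
\[
n^*(\varepsilon)=n^\circ k^{o(1)}\qquad\text{for every fixed }\varepsilon\in(0,e^{-2R}).
\]

\subsection{Unlabelled vs.\ labelled observations}

Labelled data require $dk^{1+o(1)}$ observations. At zero rate, capacity corresponds to $\alpha=2$, and the price of the missing labels is the factor $k^{\gamma(\alpha)-1+o(1)}$. It is always smaller than $k$.

At positive rate, write $\rho=\theta/\sqrt s$ and $w=\rho^2(1-t^2)$. Then
\[
A(\theta)=\tfrac12\min_{0\le t<1}\{(\rho t-\sqrt s)^2+w-1-\log w\}.
\]
So $A\ge0$, $A$ diverges at $0$ and at $\infty$, and $A$ vanishes only at $\theta=\sqrt{s(1+s)}$, where $R_0(\theta)=\frac12\log(1+s)$. Hence $\CE(s,R)>0$ exactly when $R>\frac12\log(1+s)$, which is the threshold of \cite{RBO22}.

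The last branch of $B$ has no counterpart at zero rate. In that branch the moments that are cheapest to estimate are too few to determine $k$ centres, and one must go up to degree $g^{-1}(R)d$. For fixed $R$ we have $B(\theta,R)=2g^{-1}(R)\log_+(1/\theta)+O(1)$, and $A(\theta)=\rho^2/2-\log\rho+O(1+\rho)$ when $s\le1$. Therefore
\[
\CE(s,R)=g^{-1}(R)\log(1/s)+O(1),\qquad s\to0 .
\]
For model \eqref{model}, this gives the speed of the blow-up found in \cite{RV}.

\subsection{Alignment case}

In multi-reference alignment the centres are the $k=d$ cyclic shifts of one signal:
\begin{equation}\label{mra}
Y_i=aS^{z_i}U+\xi_i,\qquad U\sim N(0,I_d/d),\qquad a^2/\log d\to\alpha\in(0,\infty),
\end{equation}
where $S$ is the cyclic shift of coordinates. The risk of $\hat U\in\R^d$ is $\E\min_j|\hat U-S^jU|^2$. The case of fixed $d$ is treated in \cite{PWBRS}, and a continuous high-dimensional version in \cite{DFZ}. For \eqref{mra}, Romanov, Bendory and Ordentlich \cite{RBO21} found the sample complexity when $\alpha>2$. They showed that it is of larger order than with known shifts when $\alpha\le2$, and at least of order $d^{2-\alpha}$ when $\alpha<1$. The next theorem gives the exponent for all $\alpha$. In particular, their exponent $2-\alpha$ is correct if and only if $\alpha\le2/3$.

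\begin{theorem}\label{thmra}
Consider \eqref{mra} and fix $\zeta>0$.

{\bf Upper bounds.} If $n\ge d^{\gamma(\alpha)+\zeta}$, the optimal risk tends to $0$.

{\bf Lower bounds.} If $n\le d^{\gamma(\alpha)-\zeta}$, the optimal risk tends to $1$.
\end{theorem}

The two parts are proved in Sections~\ref{mraub} and~\ref{mralb}.

\section{Upper bounds}\label{upper}

The letters $c,C$ denote positive constants that may depend on the fixed parameters. Inequalities are meant for large $k$ and $d$.

\subsection{Facts about the sphere}\label{facts}

Integrals over $\Sp$ are taken against $\mu$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. A coordinate of a uniform point has density proportional to $(1-t^2)^{(d-3)/2}$. A ball of radius $\rho<1$ meets $\Sp$ inside a cap of angle $\arcsin\rho$. The measure of this cap is proportional to $\int_0^\rho y^{d-2}(1-y^2)^{-1/2}dy$. Rescaling $y$ by $\rho$ gives
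\begin{equation}\label{ball}
\mu\{u:|u-w|\le\rho\}\le\rho^{d-1}\qquad(w\in\R^d,\ \rho>0).
\end{equation}

For $\kappa\ge0$ and $u\in\Sp$ put $Z(\kappa)=\int e^{\kappa\ip u{\cdot}}\ge1$ and $f_{\kappa,u}=e^{\kappa\ip u{\cdot}}/Z(\kappa)$. Laplace's method gives $\log Z(\theta d)=d\Lambda(\theta)+o(d)$, locally uniformly in $\theta\ge0$. If $\kappa/d\to\theta\ge0$ and $\Lambda'(\theta)<\tau<1$, it also gives
\begin{equation}\label{cap}
\int_{\{\ip u{\cdot}\ge\tau\}}f_{\kappa,u}=e^{-d(K(\tau)-\theta\tau+\Lambda(\theta))+o(d)},\qquad
\|f_{\kappa,u}\|^2=\frac{Z(2\kappa)}{Z(\kappa)^2}=e^{d\Delta(\theta)+o(d)}.
\end{equation}

Let $Y=au+\xi$. Given $|Y|$, the direction $Y/|Y|$ has density $f_{a|Y|,u}$. The density of $|Y|$ at $r$ is that of $|\xi|$ multiplied by $e^{-a^2/2}Z(ar)$, so it does not depend on $u$. Under \eqref{pos}, it follows that
\begin{equation}\label{radial}
a|Y|/d\ \text{ has density }\ e^{-dA(\theta)+o(d)},\ \text{ locally uniformly in }\theta>0 .
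\end{equation}

We use the following standard facts on spherical harmonics \cite{AH}. The harmonics of degree $m$ form a space of dimension $N_m=\frac{2m+d-2}{m+d-2}\binom{m+d-2}m$. Put $D_m=\sum_{l<m}N_l$. A polynomial $h$ of degree less than $m$ satisfies, on $\Sp$,
\begin{equation}\label{sup}
\|h\|_\infty^2\le D_m\|h\|^2 .
\end{equation}
The Gegenbauer polynomial $P_m$, normalized by $P_m(1)=1$, satisfies $|P_m|\le1$ on $[-1,1]$ and $\|P_m(\ip x\cdot)\|^2=1/N_m$. By the Funk--Hecke formula, every harmonic $H$ of degree $m$ satisfies
\begin{equation}\label{FH}
\int Hf_{\kappa,u}=c_mH(u),\qquad c_m=I_{d/2-1+m}(\kappa)/I_{d/2-1}(\kappa),
\end{equation}
where $I_\nu$ is the modified Bessel function. The component of degree $m$ of $f_{\kappa,u}$ has squared norm $N_mc_m^2$.

The bounds of Amos \cite{Amos} state that, for $\nu\ge0$ and $\kappa>0$,
\begin{equation}\label{amos}
\arsinh(\nu/\kappa)\le\log\big(I_\nu(\kappa)/I_{\nu+1}(\kappa)\big)\le\arsinh((\nu+1)/\kappa).
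\end{equation}
Thus $c_m$ decreases from $c_0=1$. Stirling's formula and summation of \eqref{amos} give, for $\kappa=\theta d$,
\begin{equation}\label{asym}
\log N_m=d\,g(m/d)+O(\log(d+m)),\qquad \log c_m^2=-dJ(\theta,m/d)+O(\log(d+m)),
\end{equation}
uniformly in $m$ and locally uniformly in $\theta>0$. The first estimate also holds for $D_m$, $m\ge1$.

Put $F_\theta(\beta)=g(\beta)-J(\theta,\beta)$. Its derivative $\log(1+1/\beta)-2\arsinh((\beta+1/2)/\theta)$ decreases strictly from $+\infty$ to $-\infty$ and vanishes at $\beta_\theta$. Since $\|f_{\kappa,u}\|^2=\sum_mN_mc_m^2$, we obtain
\begin{equation}\label{pars}
\Delta(\theta)=\max_\beta F_\theta(\beta)=R_2(\theta)-J(\theta,\beta_\theta).
\end{equation}
This shows that the branches of $B$ agree at $R_2$. They agree at $R_0$ and $R_1$ by the definition of $\Lambda$. Strict convexity of $\Lambda$ gives $R_0<R_1$. Finally, with $\beta=\beta_\theta$ one has $\Lambda'(2\theta)=2\sqrt{\beta(1+\beta)}/(1+2\beta)$. Hence
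\[
R_1\le K(\Lambda'(2\theta))=\log(1+2\beta)<g(\beta)=R_2,
\]
where the strict inequality follows by comparing derivatives in $\beta$.

\subsection{Weak intersection}\label{weak}

We may assume $\delta\le e^{-2R}/10$. Put $\eta=\delta^2/2$, $\omega=e^{-(\log k)^2}$ and $L=d\log(3/\omega)$. Let $\CN\subset\Sp$ be an $\omega$-net with at most $e^L$ points.

A \emph{filter} is a function $G(x,y)$ on $\Sp\times\R^d$ that is invariant under simultaneous orthogonal transformations of $x$ and $y$. For $u\in\Sp$ and $t=\ip xu$, write
\[
\varphi(t)=\E\,G(x,au+\xi),\qquad\psi(t)=\E\,G(x,au+\xi)^2 .
\]
Let $t_j=\ip x{U_j}$. Given $\bU$, the variable $kG(x,Y_1)$ has second moment $k\sum_j\psi(t_j)$ and mean
\begin{equation}\label{split}
\sum_{j:\,t_j\le1-\eta}\varphi(t_j)+\sum_{j:\,t_j>1-\eta}\varphi(t_j).
\end{equation}
The next lemma makes the first sum almost constant in $x$.

\begin{lemma}\label{filter}
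For every fixed $\zeta>0$ there are a filter $G$ and numbers $b,v$, with $\varphi(1)=1$ and $\psi(1)\le v\le k^\zeta n^\circ/(dk)$, such that with probability tending to $1$, for all $x\in\CN$,
\begin{equation}\label{good}
\Big|\sum_{j:\,t_j\le1-\eta}\varphi(t_j)-b\Big|\le\frac1{10},\qquad \sum_{j=1}^k\psi(t_j)\le v .
\end{equation}
\end{lemma}

\begin{proof}[Proof at zero rate]
We first find a filter with $\varphi(1)=1$ and a constant $\varrho\in(0,1-\eta)$ such that
\begin{equation}\label{Z}
\begin{gathered}
\sup_{t\le1-\eta}|\varphi(t)|\to0,\qquad
\sup_{|t|\le\varrho}\big(|\varphi(t)|+|\varphi'(t)|\big)\le k^{-1/2-c},\\
k\sup_{|t|\le\varrho}\psi(t)+\sup_t\psi(t)\le k^{\gamma(\alpha)-1+\zeta/2}.
\end{gathered}
\end{equation}

Suppose $\alpha>1/2$. Take $\tau=\min(2,1/\alpha+1/2)$ if $\alpha<2$, and take $\tau>1$ close to $1$ if $\alpha\ge2$. Let $\bar\Phi$ be the Gaussian tail function, and put
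\[
p=\bar\Phi(a(\tau-1))=k^{-\alpha(\tau-1)^2/2+o(1)},\qquad G(x,y)=p^{-1}\1\{\ip xy\ge a\tau\}.
\]
Then $\varphi(t)=\bar\Phi(a(\tau-t))/p$ and $\psi=\varphi/p$. The first part of \eqref{Z} holds because $\tau>1$. On $[-\varrho,\varrho]$, both $\varphi$ and $\varphi'$ are at most $k^{-\alpha(\tau-1/2)+\alpha\tau\varrho+o(1)}$. Since $\alpha(\tau-1/2)\ge3/4$, the second part holds for small $\varrho$. The exponent of $k$ in the third part is at most
\[
\alpha(\tau-1)^2/2+\big(1-\alpha(\tau-1/2)\big)_++\alpha\tau\varrho+o(1).
\]
The first two terms add up to $\gamma(\alpha)-1$ if $\alpha<2$. They are as small as we wish if $\alpha\ge2$.

Suppose $\alpha\le1/2$. Let $\mathrm{He}_m$ be the monic Hermite polynomials, let $m=\lceil a^2\rceil$, and put
\[
G(x,y)=\tfrac12\big(a^{-m}\mathrm{He}_m(\ip xy)+a^{-m-1}\mathrm{He}_{m+1}(\ip xy)\big).
\]
The identity $\mathrm{He}_m(at+z)=\sum_i\binom mi(at)^i\mathrm{He}_{m-i}(z)$ gives $\varphi(t)=t^m(1+t)/2$. This function is at most $1/m$ in absolute value on $[-1,0]$, and it satisfies the first two parts of \eqref{Z} for small $\varrho$. For standard Gaussian $z$, the same identity gives
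\[
a^{-2m}\E\,\mathrm{He}_m(at+z)^2=\frac{m!}{a^{2m}}\sum_{i=0}^m\binom mi\frac{(at)^{2i}}{i!}\le\frac{m!}{a^{2m}}\,e^{2\sqrt m\,a|t|}=k^{-\alpha+2\alpha|t|+o(1)},
\]
and likewise for $m+1$. The third part follows, because $\alpha\le1-\alpha=\gamma(\alpha)-1$.

We now deduce \eqref{good}. Since $\log k=o(d)$, with probability tending to $1$ we have $|\ip{U_i}{U_j}|\le\varrho^2/2$ for all $i\ne j$. Suppose that $q$ centres have $|t_j|>\varrho$. Adding them with the signs of the $t_j$ gives $q^2\varrho^2\le q+q^2\varrho^2/2$. So $q\le2/\varrho^2$ for every $x$. The second part of \eqref{good} then holds with $v=k^{\gamma(\alpha)-1+\zeta}$.

Let $\tilde\varphi(t)=\varphi(\max(-\varrho,\min(t,\varrho)))$ and $b=k\,\E\tilde\varphi(t_1)$. By the bound on $q$ and by \eqref{Z}, the first sum in \eqref{split} is $\sum_j\tilde\varphi(t_j)+o(1)$, uniformly in $x$. The function $\tilde\varphi$ is $k^{-1/2-c}$-Lipschitz. Symmetrization with independent signs $\epsilon_j$ and the contraction inequality \cite[Theorem 4.12]{LT} give
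\[
\E\sup_{x\in\Sp}\Big|\sum_j\tilde\varphi(t_j)-b\Big|\le4k^{-1/2-c}\,\E\Big|\sum_j\epsilon_jU_j\Big|\le4k^{-c}.
\]
Markov's inequality completes the proof.
\end{proof}

At positive rate we first build a filter for each value of $|Y|$.

\begin{lemma}\label{angular}
Assume \eqref{pos}, fix $\theta,\zeta>0$, and let $\kappa/d\to\theta$. There is a function $h$ on $\Sp$, depending on its argument only through the overlap with $x$, such that $\phi(\ip xu)=\int hf_{\kappa,u}$ satisfies $\phi(1)=1$ and
\begin{gather}
\sup_{t\le1-\eta}|\phi(t)|+k\,\E\big[\phi(t_1)^2\1\{t_1\le1-\eta\}\big]\le e^{-c\sqrt d},\label{P1}\\
k\|h\|^2+\sup_u\int h^2f_{\kappa,u}\le e^{d(B(\theta,R)+\zeta)}.\label{P2}
\end{gather}
The constant $c$ depends only on $\theta,R,\eta,\zeta$.
\end{lemma}

\begin{proof}
Write $f_u=f_{\kappa,u}$ and $R_i=R_i(\theta)$. In the first two cases we construct a function $h_0$, put $\phi_0(\ip xu)=\int h_0f_u$, and take $h=h_0/\phi_0(1)$.

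\smallskip
\emph{Case 1: $R\le R_1$.} Take $\tau<1$ slightly larger than $\max\{\Lambda'(\theta),(R+\Lambda(\theta))/\theta\}$. Let $h_0$ be the indicator of the cap $\{\ip x\cdot\ge\tau\}$. By \eqref{cap},
\[
\phi_0(1)=e^{-d(K(\tau)-\theta\tau+\Lambda(\theta))+o(d)},\qquad k\,\E\phi_0(t_1)=k\|h_0\|^2=e^{d(R-K(\tau))+o(d)}\le\phi_0(1).
\]
Let $\lambda>0$ satisfy $\Lambda'(\theta+\lambda)=\tau$. Since $h_0\le e^{d\lambda(\ip x\cdot-\tau)}$, we have, uniformly in $u$,
\[
\phi_0(\ip xu)\le\exp\big\{d\big(\Lambda(|\theta u+\lambda x|)-\lambda\tau-\Lambda(\theta)\big)+o(d)\big\}.
\]
At $u=x$ the exponent is that of $\phi_0(1)$, and $\Lambda$ is strictly increasing. Hence $0\le\phi\le e^{o(d)}$ everywhere, and $\phi\le e^{-cd}$ on $[-1,1-\eta]$. Together with $k\,\E\phi(t_1)\le1$, this gives \eqref{P1}. Since $h_0^2=h_0$, the left side of \eqref{P2} is at most $e^{o(d)}/\phi_0(1)$. As $\tau$ decreases to its lower limit, $K(\tau)-\theta\tau+\Lambda(\theta)$ tends to $B(\theta,R)$. This gives \eqref{P2}.

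\smallskip
\emph{Case 2: $R_1<R<R_2$.} Choose $\tau\in(\Lambda'(2\theta),1)$ with $\theta\tau-\Lambda(\theta)<R$. Choose $\beta$ with $R<g(\beta)<\min(R_2,R+\zeta/2)$. Let $m=\lceil\beta d\rceil$, and let $\Pi$ be the orthogonal projection on the harmonics of degree less than $m$. Put
\[
\tilde f=f_x\1\{\ip x\cdot\le\tau\},\qquad h_0=\tilde f-\Pi\tilde f .
\]
By the choice of $\tau$ we have $\tilde f\le k$. Since $f_x^2/\|f_x\|^2=f_{2\kappa,x}$, \eqref{cap} gives $\|f_x-\tilde f\|\le e^{-cd}\|f_x\|$. Since $\beta<\beta_\theta$, \eqref{asym} and \eqref{pars} give $\|\Pi f_x\|\le e^{-cd}\|f_x\|$. So $\|h_0-f_x\|\le2e^{-cd}\|f_x\|$, and by the Cauchy--Schwarz inequality
\[
\frac{\phi_0(\ip xu)}{\|f_x\|^2}=\frac{Z(\kappa|x+u|)}{Z(2\kappa)}+O(e^{-cd}).
\]
Thus $\phi_0(1)\sim\|f_x\|^2$, and $|\phi|$ is exponentially small on $[-1,1-\eta]$.

The function $h_0$ has no component of degree less than $m$, and $\|h_0\|\le\|f_x\|$. So \eqref{FH} gives
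\[
\E\phi_0(t_1)^2\le c_m^2\|h_0\|^2\le\|f_x\|^4/N_m .
\]
As $k/N_m$ is exponentially small, \eqref{P1} follows. By \eqref{sup},
\[
\int h_0^2f_u\le2k\int f_xf_u+2\|\Pi\tilde f\|_\infty^2\le2(k+D_m)\|f_x\|^2 .
\]
The left side of \eqref{P2} is therefore at most $CD_m/\|f_x\|^2=e^{d(g(\beta)-\Delta(\theta))+o(d)}$, as required.

\smallskip
\emph{Case 3: $R\ge R_2$.} Take $\beta$ slightly larger than $g^{-1}(R)$. Put $m=\lceil\beta d\rceil$ and $q=\lceil\sqrt d\rceil$. This time we prescribe
\[
\phi(t)=\Big(\frac{1+t}2\Big)^qP_m(t).
\]
We obtain $h$ by dividing the component of degree $l$ of $\phi(\ip x\cdot)$ by $c_l$, for each $l\le m+q$. By \eqref{FH}, $\int hf_u=\phi(\ip xu)$. We have $|\phi|\le(1-\eta/2)^q$ on $[-1,1-\eta]$, and $k\,\E\phi(t_1)^2\le k/N_m\le e^{-cd}$. This gives \eqref{P1}. Next, $\|h\|^2\le1/(N_mc_{m+q}^2)$. By \eqref{sup} and \eqref{asym}, the left side of \eqref{P2} is at most
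\[
\frac{k+D_{m+q+1}}{N_mc_{m+q}^2}=e^{dJ(\theta,\beta)+o(d)} .
\]
This gives \eqref{P2} when $\beta$ is close enough to $g^{-1}(R)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{filter} at positive rate]
Put $\zeta'=R\zeta/3$, and choose $\theta$ with $A(\theta)+B(\theta,R)\le\CE(s,R)+\zeta'$. Consider the shell
\[
\Sigma=\{y:0\le|y|-\theta\sqrt{d/s}\le1\}.
\]
By \eqref{radial}, $Y_1$ lies in $\Sigma$ with probability $p=e^{-dA(\theta)+o(d)}$. On $\Sigma$ we have $a|y|/d\to\theta$ uniformly, so Lemma~\ref{angular}, applied with $\zeta'$, holds uniformly for $\kappa=a|y|$. Let $h_\kappa$ be the function it provides, and put
\[
G(x,y)=p^{-1}\1\{y\in\Sigma\}\,h_{a|y|}(y/|y|).
\]
Then $\varphi$ is an average of the corresponding functions $\phi$. So $\varphi(1)=1$, and $\varphi$ satisfies \eqref{P1} by convexity. Also, \eqref{P2} gives
\[
k\,\E\psi(t_1)+\sup\psi\le p^{-1}e^{d(B(\theta,R)+\zeta')}.
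\]

Let $b$ be the expectation of the first sum in \eqref{split}. By \eqref{P1} and Bernstein's inequality, the first part of \eqref{good} fails at a given $x$ with probability at most $2\exp(-e^{c\sqrt d}/C)$.

Let $M=\sup\psi$ and $v=2k\,\E\psi(t_1)+2LM$. The bound $e^y\le1+2y$ on $[0,1]$ gives
\[
\E\exp\Big(\sum_j\psi(t_j)/M\Big)\le\exp\big(2k\,\E\psi(t_1)/M\big).
\]
So the second part of \eqref{good} fails at a given $x$ with probability at most $e^{-2L}$. Since $L=O(d^3)$, both failure probabilities summed over $\CN$ tend to $0$. Finally $v\le e^{d(\CE(s,R)+2\zeta')+o(d)}\le k^\zeta n^\circ/(dk)$.
\end{proof}

\subsection{Large intersection}\label{large}

\begin{proof}[Proof of Theorem~\ref{ub}]
Take $G,b,v$ from Lemma~\ref{filter}, applied with $\zeta/2$. Note that $v\ge\psi(1)\ge1$. We use the median-of-means device \cite{NY}. Form an odd number of disjoint blocks of observations, between $16L$ and $16L+2$, each of size $\lceil400kv\rceil$. This uses $O(dkv\log^2k)=o(n)$ observations. Let $T(x)$ be the median of the block averages of $kG(x,Y_i)$.

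The scan selector is a maximal subset, with mutual distances at least $2\delta$, of
\begin{equation}\label{scan}
\{x\in\CN:\ T(x)\ge b+1/2\}.
\end{equation}
If this subset is empty or has more than $k$ points, the selector returns $\{0\}$.

By \eqref{ball}, two centres lie within $5\delta$ of each other with probability at most $k^2(5\delta)^{d-1}\to0$. Fix centres for which this does not happen and \eqref{good} holds. By Chebyshev's inequality, a block average differs from \eqref{split} by more than $1/10$ with probability at most $1/4$. By Hoeffding's inequality, the same happens to $T(x)$ with probability at most $e^{-2L}$. Also, $t_j>1-\eta$ is equivalent to $|x-U_j|<\delta$. So with probability tending to $1$,
\begin{equation}\label{peak}
\Big|T(x)-b-\sum_{j:\,|x-U_j|<\delta}\varphi(t_j)\Big|\le\frac15\qquad\text{for all }x\in\CN .
\end{equation}

The sum in \eqref{peak} has at most one term. If it has none, $x$ is not in \eqref{scan}. Now suppose $|x-U_j|\le\omega$. The $\chi^2$ divergence of $N(aU_j,I_d)$ from $N(ax,I_d)$ is at most $e^{a^2\omega^2}-1$. The Cauchy--Schwarz inequality gives
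\[
|\varphi(t_j)-1|^2\le\psi(1)(e^{a^2\omega^2}-1)\to0,
\]
because $\psi(1)\le k^C$ and $a^2\le C\log k$. Hence such an $x$ is in \eqref{scan}.

The set \eqref{scan} is thus contained in the open balls of radius $\delta$ around the centres, and it meets each of them. Two points of one ball are less than $2\delta$ apart, and points of different balls are more than $3\delta$ apart. The selector therefore keeps exactly one point in each ball. Its loss never exceeds $4$, so $r_n\le\delta^2+o(1)$. As $\delta$ is arbitrary, $r_n\to0$.
\end{proof}

\subsection{Alignment}\label{mraub}

Let $\Gamma_u$ be the Gram matrix of the $d$ shifts of $u$. Let $\CT$ be the set of $u\in\R^d$ such that all entries of $\Gamma_u-I_d$ are at most $d^{-1/3}$ in absolute value and $\|\Gamma_u\|_{\rm op}\le\log^2d$. The entries of $\Gamma_U$ are Gaussian quadratic forms. Its eigenvalues are the squared moduli of the unnormalized Fourier coefficients of $U$, which are Gaussian with mean square $1$. The Hanson--Wright inequality and Gaussian tail bounds give
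\begin{equation}\label{typ}
\mathbb P(U\notin\CT)\le e^{-c\log^2d}.
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thmra}]
Fix a small $\eta>0$, and take the zero-rate filter $G$ with $k=d$. It depends only on $\ip xy$, so $\varphi(t)$ and $\psi(t)$ are defined for all real $t$. The explicit formulas show that \eqref{Z} remains valid on $|t|\le1+d^{-1/3}$. They also show that $\varphi(t)\to1$ when $t=1+O(d^{-1/3})$.

Let $\CN$ now be a maximal $\omega$-separated subset of $\{u/|u|:u\in\CT\}$. It has at most $e^L$ points. Replace $kG(x,y)$ by $\sum_{l=1}^dG(S^lx,y)$. Fix $U\in\CT$ and put $t_j=\ip x{S^jU}$. Whatever the shift of the observation, the new statistic has mean $\sum_j\varphi(t_j)$.

As before, only $O(1)$ of the $|t_j|$ exceed $\varrho$. Moreover $\sum_jt_j^2\le\log^2d$. So \eqref{Z} gives
\[
\Big|\sum_{j:\,t_j\le1-\eta}\varphi(t_j)-d\varphi(0)\Big|\le d^{-1/2-c}\sum_j|t_j|+o(1)=o(1),\qquad\sum_j\psi(t_j)\le Cd^{\gamma(\alpha)-1+\zeta/2}.
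\]

Let $(W_l)$ be standard Gaussian variables with joint covariance $\Gamma$, and let $h_{l,i}$ be the orthonormal Hermite coefficients of functions $h_l$. Then
\[
\Var\sum_lh_l(W_l)=\sum_{i\ge1}\sum_{l,l'}h_{l,i}h_{l',i}(\Gamma_{ll'})^i\le\|\Gamma\|_{\rm op}\sum_l\E h_l(W_l)^2 .
\]
Indeed, by Schur's theorem, an entrywise power of a correlation matrix has operator norm at most that of the matrix. Applied with $\Gamma=\Gamma_x$, this bounds the variance of our statistic by $Cd^{\gamma(\alpha)-1+\zeta/2}\log^2d$.

With $n\ge d^{\gamma(\alpha)+\zeta}$ observations, the median of means $T(x)$ is therefore within $1/10$ of $\sum_j\varphi(t_j)$ on all of $\CN$, with probability tending to $1$. Take $b=d\varphi(0)$. The set \eqref{scan} then contains the net point nearest to $U/|U|$, and each of its points has $t_j>1-\eta$ for some $j$. Return any of its points, or $0$ if it is empty. The loss is always at most $(1+|U|)^2$, so the risk is at most $2\eta+o(1)$.
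\end{proof}

\section{Lower bounds}\label{lower}

As in \cite{RBO22}, we compare the mutual information $I(\bU;\bY)$ with a rate-distortion bound.

\begin{lemma}\label{rd}
If $I(\bU;\bY)=o(kd)$, then $\liminf r_n\ge e^{-2R}$.
\end{lemma}

\begin{proof}
Take an estimator with finite risk $r$, and let $W_j$ be its point nearest to $U_j$. The vector $(W_j)$ is determined by $\bY$ and by $k$ indices in $\{1,\dots,k\}$. Since the $U_j$ are independent,
\[
\sum_jI(U_j;W_j)\le I(\bU;\bY)+k\log k .
\]
By \eqref{ball}, $\int|u-w|^{-(d-2)}\mu(du)\le d-1$ for all $w$. The Donsker--Varadhan inequality gives $I(U_j;W_j)\ge-(d-2)\E\log|U_j-W_j|-\log d$. By Jensen's inequality,
\[
\frac{d-2}2\log\frac1r\le\frac{I(\bU;\bY)}k+\log k+\log d=d(R+o(1)).\qedhere
\]
\end{proof}

Let $P_\bU$ be the law of $Y_1$ given $\bU$. Let $\mathbf M$ be a function of $\bU$ with finitely many values and entropy $H(\mathbf M)$, and let $Q_{\mathbf M}$ be any law on $\R^d$ determined by $\mathbf M$. In the manner of Yang and Barron \cite{YB},
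\begin{equation}\label{yb}
I(\bU;\bY)\le H(\mathbf M)+I(\bU;\bY\mid\mathbf M)\le H(\mathbf M)+n\,\E\,\KL(P_\bU\|Q_{\mathbf M}).
\end{equation}
We always give $Q_{\mathbf M}$ the true law of the norm. Given $\kappa=a|Y_1|$, the direction has density $p_\kappa=k^{-1}\sum_jf_{\kappa,U_j}$ under $P_\bU$. Under $Q_{\mathbf M}$ it has a density $q_\kappa$ of our choice. The last divergence in \eqref{yb} is then the average over $\kappa$ of $\KL(p_\kappa\|q_\kappa)$.

For $q_\kappa=1$, symmetry and Jensen's inequality in $U_2,\dots,U_k$ give
\begin{equation}\label{soft}
\E\,\KL(p_\kappa\|1)=\E\int f_{\kappa,U_1}\log p_\kappa\le\int f_{\kappa,u}\log(1+f_{\kappa,u}/k).
\end{equation}
We combine this with $\log(1+y)\le y^\lambda/\lambda$, valid for $0<\lambda\le1$. This is the soft-covering argument of information theory \cite{Hay,PTM}. The exponent $\gamma-1$ and the first three branches of $B$ are soft-covering exponents.

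\subsection{Zero rate}

\begin{proof}[Proof of Theorem~\ref{lb} under \eqref{zero}]
Take $\mathbf M$ constant and $q_\kappa=1$. Let $Y=au+\xi$ and $w=a\ip uY\sim N(a^2,a^2)$. By \eqref{yb} and \eqref{soft},
\[
I(\bU;\bY)\le n\,\E\log\Big(1+\frac{e^w}{kZ(a|Y|)}\Big).
\]
By \eqref{FH} and \eqref{amos}, $(\log Z)'(\kappa)=c_1\ge\kappa/(d+\kappa)$. So $\log Z(\kappa)\ge\kappa^2/(2(d+\kappa))$.

Fix a small $\zeta'>0$. Since $a^2=o(d)$, on the event $|Y|^2\ge(1-\zeta')d$ we have $\log Z(a|Y|)\ge a^2/2-\zeta'a^2$. This event contributes to the expectation at most
\begin{equation}\label{gauss}
\lambda^{-1}k^{-\lambda}e^{\zeta'a^2}\,\E e^{\lambda(w-a^2/2)}=k^{-\lambda+\alpha\lambda(1+\lambda)/2+\alpha\zeta'+o(1)},
\end{equation}
for any fixed $\lambda\in(0,1]$. The complementary event has probability at most $e^{-cd}$, and the logarithm is always at most $1+|w|$. By the Cauchy--Schwarz inequality, its contribution is smaller than every power of $1/k$.

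Optimizing over $\lambda$ as in \eqref{gamma} and letting $\zeta'\to0$, we get $I(\bU;\bY)\le nk^{1-\gamma(\alpha)+o(1)}=o(kd)$. Lemma~\ref{rd} applies.
\end{proof}

\subsection{Positive rate}

The bound \eqref{soft} misses the last branch of $B$, because it keeps counting information about moments of low degree after they have been learned. We put these moments into $\mathbf M$, so that they are counted only once. This is an information-theoretic version of the moment matching used in \cite{RV,WY}.

\begin{proof}[Proof of Theorem~\ref{lb} under \eqref{pos}]
Put $\zeta'=R\zeta/2$ and $\beta^*=g^{-1}(R)$.

We first discard extreme values of the norm. The probability that $\kappa/d\notin[1/C_0,C_0]$ decays exponentially in $d$, at a rate that tends to infinity with $C_0$. For such $\kappa$ take $q_\kappa=1$. Then $\KL(p_\kappa\|1)\le\kappa$, since $p_\kappa\le e^\kappa$. By the Cauchy--Schwarz inequality we can fix $C_0$ so that these $\kappa$ contribute at most $e^{-d\CE(s,R)}$ to $\E\,\KL(P_\bU\|Q_{\mathbf M})$.

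Next choose $\beta\in(0,\beta^*)$ such that $J(\theta,\beta^*)-J(\theta,\beta)\le\zeta'$ on $[1/C_0,C_0]$. Put $m=\lceil\beta d\rceil$. Let $(H_{l,i})_{i\le N_l}$ be an orthonormal basis of the harmonics of degree $l$. Let $\mathbf M=(M_{l,i})_{1\le l<m,\,i\le N_l}$ consist of the moments $k^{-1}\sum_jH_{l,i}(U_j)$, rounded to multiples of $e^{-d^2}$. By \eqref{sup}, these moments are at most $\sqrt{D_m}$ in absolute value. Since $g(\beta)<R$,
\[
H(\mathbf M)\le Cd^2D_m=o(k).
\]
We claim that, uniformly in $\theta=\kappa/d\in[1/C_0,C_0]$, we can choose $q_\kappa$ with
\begin{equation}\label{claim}
\E\,\KL(p_\kappa\|q_\kappa)\le e^{-d(B(\theta,R)-\zeta')+o(d)}.
\end{equation}

\emph{Suppose $R\le R_2(\theta)$.} Take $q_\kappa=1$. By \eqref{soft}, for $1/d\le\lambda\le1$ the left side of \eqref{claim} is at most
\[
\frac{Z((1+\lambda)\kappa)}{\lambda k^\lambda Z(\kappa)^{1+\lambda}}=\exp\big\{-d\big[\lambda R-\Lambda((1+\lambda)\theta)+(1+\lambda)\Lambda(\theta)\big]+o(d)\big\}.
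\]
The bracket is concave in $\lambda$, with derivative $R+\Lambda(\theta)-\theta\Lambda'((1+\lambda)\theta)$. Its maximum over $[0,1]$ is at $\lambda=0$ if $R\le R_0(\theta)$, and at $\lambda=1$ if $R\ge R_1(\theta)$. Otherwise it is at the point where $\Lambda'((1+\lambda)\theta)=(R+\Lambda(\theta))/\theta$. In each case the maximum equals $B(\theta,R)$. The restriction $\lambda\ge1/d$ changes it by $O(1/d)$. This proves \eqref{claim}.

\smallskip
\emph{Suppose $R>R_2(\theta)$.} Write $p=p_\kappa$, and put
\[
\hat p=1+\sum_{1\le l<m}c_l\sum_iM_{l,i}H_{l,i},\qquad w=\max(\hat p,1/2),\qquad q_\kappa=w\Big/\!\int w .
\]
Using $\log y\le y-1$ twice, we get
\[
\KL(p\|q_\kappa)\le\int\Big(p\log\frac pw-p+w\Big)\le\int\frac{(p-w)^2}w\le2\|p-\hat p\|^2+\frac12\,\mu\{p<1/2\}.
\]
For the last step, note that $|p-w|\le|p-\hat p|$ where $p\ge1/2$, and $|p-w|\le\max(|p-\hat p|,1/2)$ elsewhere.

At each point of $\Sp$, $p$ is an average of $k$ independent nonnegative variables with mean $1$ and second moment $\|f_{\kappa,u}\|^2$. The lower-tail Chernoff bound for nonnegative variables gives
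\[
\E\,\mu\{p<1/2\}\le\exp\big(-k/(8\|f_{\kappa,u}\|^2)\big)\le\exp(-e^{cd}).
\]
Here we used $R-\Delta(\theta)\ge J(\theta,\beta_\theta)$, which follows from \eqref{pars} and is bounded away from $0$ on $[1/C_0,C_0]$.

In degrees below $m$, the functions $p$ and $\hat p$ differ only by rounding. In degrees at least $m$, the components of the $f_{\kappa,U_j}$ are independent and centred. Hence
\[
\E\|p-\hat p\|^2\le D_me^{-2d^2}+\frac1k\sum_{l\ge m}N_lc_l^2 .
\]
By \eqref{asym}, and since $F_\theta'\to-\infty$, the series is at most $\exp(d\sup_{y\ge\beta}F_\theta(y)+o(d))$. As $\beta^*>\beta_\theta$, the function $F_\theta$ decreases beyond $\beta^*$. On $[\beta,\beta^*]$ it is at most $R-J(\theta,\beta)\le R-B(\theta,R)+\zeta'$. This proves \eqref{claim}.

\smallskip
We now average \eqref{claim} over $\kappa$ with the help of \eqref{radial}, and insert the result in \eqref{yb}. For $n\le n^\circ k^{-\zeta}$ this gives
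\[
I(\bU;\bY)\le o(k)+n\,e^{-d(\CE(s,R)-\zeta')+o(d)}\le o(k)+k^{1-\zeta/2+o(1)}=o(kd).
\]
Lemma~\ref{rd} completes the proof.
\end{proof}

\subsection{Alignment}\label{mralb}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thmra}]
The estimator $0$ has risk $1$. For an estimator with risk $r$, describing its best shift costs at most $\log d$ nats. The Gaussian rate-distortion bound then gives $\frac d2\log(1/r)\le I(U;\bY)+\log d$. Also $I(U;\bY)\le n\,\E\,\KL(P_U\|N(0,I_d))$, where $P_u$ is the law of $Y_1$ given $U=u$. It therefore suffices to show that this expectation is at most $d^{1-\gamma(\alpha)+o(1)}$.

By convexity the divergence is at most $a^2|U|^2/2$. So the event $U\notin\CT$ is negligible by \eqref{typ}. Fix $u\in\CT$, and put $\tilde a=a|u|$ and $\rho_l=\ip u{S^lu}/|u|^2$ for $0\le l<d$. Let $Y=au+\xi$ and $w=a\ip uY\sim N(\tilde a^2,\tilde a^2)$. By shift invariance,
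\[
\KL(P_u\|N(0,I_d))=\E\log\Big(\frac1d\sum_{l=0}^{d-1}e^{a\ip{S^lu}Y-\tilde a^2/2}\Big).
\]
Given $w$, the $l$-th exponential has mean $e^{\rho_lw-\rho_l^2\tilde a^2/2}\le e^{\rho_lw}$.

The $\rho_l$ form a row of the circulant correlation matrix $\Gamma_u/|u|^2$, whose norm is at most $2\log^2d$. Hence $|\sum_{l\ne0}\rho_l|$ and $\sum_l\rho_l^2$ are at most $2\log^2d$. Also $|\rho_l|\le2d^{-1/3}$ for $l\ne0$. Apply Jensen's inequality given $w$, and use $e^y\le1+y+y^2e^{|y|}$ for the terms with $l\ne0$. This gives
\[
\KL(P_u\|N(0,I_d))\le\E\log\Big(1+\frac{e^{w-\tilde a^2/2}}d\Big)+\frac{2\log^2d}d\,\E\Big(|w|+w^2e^{2d^{-1/3}|w|}\Big).
\]
The first term is at most $d^{1-\gamma(\alpha)+o(1)}$, by the computation in \eqref{gauss}. The second is $d^{-1+o(1)}$, which is smaller because $\gamma(\alpha)<2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amos} Amos, D.E. (1974) Computation of modified Bessel functions and their ratios. \textit{Math. Comp.} {\bf 28}, 239--251.

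\bibitem{AH} Atkinson, K. and Han, W. (2012) \textit{Spherical Harmonics and Approximations on the Unit Sphere: An Introduction}. Springer.

\bibitem{BIS} Butucea, C., Ingster, Yu.I. and Suslina, I.A. (2013) Sharp variable selection of a sparse submatrix in a high-dimensional noisy matrix. arXiv:1303.5647.

\bibitem{CV} Carpentier, A. and Verzelen, N. (2026) The low-degree sample complexity of clustering Gaussian mixtures with more groups than dimensions. arXiv:2611.25163.

\bibitem{DFZ} Dou, Z., Fan, Z. and Zhou, H.H. (2024) Rates of estimation for high-dimensional multireference alignment. \textit{Ann. Statist.} {\bf 52}.

\bibitem{EGV} Even, B., Giraud, C. and Verzelen, N. (2024) Computation-information gap in high-dimensional clustering. \textit{Proc. COLT}.

\bibitem{Hay} Hayashi, M. (2006) General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel. \textit{IEEE Trans. Inform. Theory} {\bf 52}, 1562--1575.

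\bibitem{KC} Kwon, J. and Caramanis, C. (2020) The EM algorithm gives sample-optimality for learning mixtures of well-separated Gaussians. \textit{Proc. COLT}.

\bibitem{LT} Ledoux, M. and Talagrand, M. (1991) \textit{Probability in Banach Spaces}. Springer.

\bibitem{LL} Liu, A. and Li, J. (2022) Clustering mixtures with almost optimal separation in polynomial time. \textit{Proc. STOC}.

\bibitem{MV} Moitra, A. and Valiant, G. (2010) Settling the polynomial learnability of mixtures of Gaussians. \textit{Proc. FOCS}.

\bibitem{NY} Nemirovsky, A.S. and Yudin, D.B. (1983) \textit{Problem Complexity and Method Efficiency in Optimization}. Wiley.

\bibitem{PTM} Parizi, M.B., Telatar, E. and Merhav, N. (2017) Exact random coding secrecy exponents for the wiretap channel. \textit{IEEE Trans. Inform. Theory} {\bf 63}, 509--531.

\bibitem{PWBRS} Perry, A., Weed, J., Bandeira, A.S., Rigollet, P. and Singer, A. (2019) The sample complexity of multireference alignment. \textit{SIAM J. Math. Data Sci.} {\bf 1}, 497--517.

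\bibitem{RV} Regev, O. and Vijayaraghavan, A. (2017) On learning mixtures of well-separated Gaussians. \textit{Proc. FOCS}.

\bibitem{RBO21} Romanov, E., Bendory, T. and Ordentlich, O. (2021) Multi-reference alignment in high dimensions: sample complexity and phase transition. \textit{SIAM J. Math. Data Sci.} {\bf 3}, 494--523.

\bibitem{RBO22} Romanov, E., Bendory, T. and Ordentlich, O. (2022) On the role of channel capacity in learning Gaussian mixture models. \textit{Proc. COLT}.

\bibitem{WY} Wu, Y. and Yang, P. (2020) Optimal estimation of Gaussian mixtures via denoised method of moments. \textit{Ann. Statist.} {\bf 48}, 1981--2007.

\bibitem{YB} Yang, Y. and Barron, A. (1999) Information-theoretic determination of minimax rates of convergence. \textit{Ann. Statist.} {\bf 27}, 1564--1599.

\end{thebibliography}
\end{document}
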